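\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Kos}{\mathcal{K}}
\newcommand{\Pois}{\mathcal{P}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\kco}{\kappa^{co}}
\newcommand{\Kco}{\mathcal{K}^{co}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\bpar}{\boldsymbol{\partial}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bD}{\mathbf{D}}

\begin{document}

\title[Short proofs of homotopy transfer]{Short proofs of homotopy transfer for commutative $BV_\infty$ and $IBL_\infty$ algebras}
\author{Claude}
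\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Bandiera's theorem that cumulants and Koszul brackets are compatible with homotopy transfer, and of his transfer theorems for commutative $BV_\infty$ and $IBL_\infty$ algebras. For the first two, we observe that the kernel of the homotopy of a semifull contraction is a subalgebra, and we take a logarithm inside it. For the third, we characterize the output of the perturbation lemma by equations which are inherited by cocumulants. This treats the transferred structure and both morphisms at once.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A unit-preserving linear map $f$ between graded commutative algebras has \emph{cumulants} $\kappa(f)_n$, the Taylor coefficients of $a\mapsto\log f(e^a)$. A linear operator $d$ has \emph{Koszul brackets} $\Kos(d)_n$ \cite{Kos}, the Taylor coefficients of $a\mapsto e^{-a}d(e^a)$. A \emph{commutative $BV_\infty$ algebra} \cite{Krav}, or \emph{derived $BV$ algebra}, is an algebra $A$ with a differential on $A[[t]]$ whose $n$-th Koszul bracket is divisible by $t^{n-1}$. Morphisms are defined by the same condition on cumulants, a notion due to Bandiera and to J.-S.~Park (see \cite[\S2.2]{Ban}). The dual conditions on a symmetric coalgebra describe, up to degree conventions, the \emph{$IBL_\infty$ algebras} of Cieliebak, Fukaya and Latschev \cite{CFL}.

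Bandiera showed that homotopy transfer along a semifull algebra contraction carries Koszul brackets to Koszul brackets, and that the accompanying $L_\infty[1]$ morphism consists of the cumulants of the inclusion \cite[Proposition 1.27]{Ban}. From this he deduced transfer theorems for commutative $BV_\infty$ algebras \cite[Theorem 2.14]{Ban} and for $IBL_\infty$ algebras \cite[Theorem 3.6]{Ban}. We prove these three results, with the same hypotheses and conclusions, as Theorems \ref{th:main}, \ref{th:BV} and \ref{th:IBL}. We take only definitions from \cite{Ban}. The facts used without proof are the standard perturbation lemma and the description of coderivations of a symmetric coalgebra by Taylor coefficients.

Section \ref{sec:cum} concerns the first result. Its original proof is a long induction, which matches recursions for cumulants and for Koszul brackets term by term. The closest earlier work is by Wang and Yan, who have already simplified this proposition by a homological perturbation calculation \cite[\S5]{WY}. Their tools \cite[\S2.1]{WY} include the contraction induced on symmetric powers and a criterion for perturbations by conjugation. Our proof needs neither of these, nor the perturbation lemma, nor an induction. A contraction $(\sigma,\tau,h)$ is semifull exactly when $\Ker h$ is a subalgebra on which $\sigma$ is an algebra morphism. Hence $y=\log\tau(e^x)$ satisfies $hy=0$ and $\sigma y=x$, and the homotopy identity applied to $y$ becomes the transfer recursion. These two conditions on $y$ are familiar from the formal Kuranishi theorem of Fukaya and Getzler \cite{Fuk,Get}.

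In Section \ref{sec:BV} we deduce the $BV_\infty$ theorem by counting powers of $t$, as in \cite{Ban}.

Section \ref{sec:IBL} treats $IBL_\infty$ algebras. Transfer theorems for them have been obtained by obstruction theory \cite{CFL} and by properadic calculus \cite{HLV,CV}. The proof in \cite{Ban} uses the result on cumulants, its dual, the transfer theorems for $L_\infty[1]$ algebras and derived $BV$ coalgebras, and two lemmas relating coalgebraic conditions to algebraic ones \cite[Lemmas 2.18 and 3.2]{Ban}. We use none of these. We apply the tensor trick a second time, and recognize the cocumulants of both morphisms as the output of the perturbation lemma on $\widehat S(S(U))$, where their divisibility is evident. Two ingredients of this argument are known, and are reproved below. The symmetrized homotopy is a rescaled derivation, see \cite[\S5]{Ber} and \cite{DJP,WY}. The uniqueness Lemma \ref{lem:unique} is a variant of the conjugation criterion of Wang and Yan, in the spirit of the fixed point approach of \cite{BL}. Our contribution is to combine them with the functoriality of cocumulants.

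\section{Cumulants and Koszul brackets}\label{sec:cum}

Throughout, $\K$ is a field of characteristic zero, algebras are graded commutative and unitary, and $\pm$ denotes a Koszul sign. Modules, maps and symmetric powers $A^{\odot n}$ are taken over a ground ring which is $\K$, $\K[t]/(t^m)$ or $\K[[t]]$, with $t$ of even degree. Constructions and identities over $\K[[t]]$ are understood modulo $t^m$ for every $m$.

\subsection{Review of homotopy transfer}

\begin{definition}
A \emph{contraction} $(\sigma,\tau,h)$ of a complex $(A,d_A)$ onto a complex $(B,d_B)$ consists of chain maps $\sigma:A\to B$ and $\tau:B\to A$, and a map $h:A\to A$ of degree $-1$, with
\[
\sigma\tau=\id,\qquad hd_A+d_Ah=\tau\sigma-\id,\qquad \sigma h=0,\qquad h\tau=0,\qquad h^2=0.
\]
\end{definition}

In particular,
\begin{equation}\label{eq:basic}
w=\tau\sigma w-hd_Aw\qquad\text{whenever } hw=0.
\end{equation}

Let $q=(q_n:A^{\odot n}\to A)_{n\ge1}$ be a family of maps with $q_1=d_A$. We say that families $f=(f_n:B^{\odot n}\to A)$ and $r=(r_n:B^{\odot n}\to B)$ are \emph{obtained from $q$ by homotopy transfer} if $f_1=\tau$, $r_1=d_B$ and
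\begin{equation}\label{eq:transfer}
f_n=h\,\Theta_n(q,f),\qquad r_n=\sigma\,\Theta_n(q,f)\qquad(n\ge2),
\end{equation}
where
\[
\Theta_n(q,f)(b_1,\ldots,b_n)=\sum_{j\ge2}\ \sum_{\{I_1,\ldots,I_j\}}\pm\, q_j\big(f_{|I_1|}(b_{I_1}),\ldots,f_{|I_j|}(b_{I_j})\big).
\]
The inner sum is over the unordered partitions of $\{1,\ldots,n\}$ into $j$ nonempty blocks, and $b_I$ is the subsequence indexed by $I$. Only $f_1,\ldots,f_{n-1}$ occur in $\Theta_n$, so \eqref{eq:transfer} determines $f$ and $r$. For an $L_\infty[1]$ structure $q$, these are the usual formulas defining the transferred structure $r$ and the $L_\infty[1]$ morphism $f$ from $B$ to $A$.

\subsection{Generating series}

\begin{definition}
Let $A$ and $B$ be algebras. Let $f:A\to B$ be a degree zero linear map with $f(1)=1$, and $d:A\to A$ a homogeneous linear map with $d(1)=0$. Writing $a^I$ for the ordered product of the $a_i$ with $i\in I$, the \emph{cumulants} of $f$ and the \emph{Koszul brackets} of $d$ are
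\begin{align*}
\kappa(f)_n(a_1,\ldots,a_n)&=\sum_{j\ge1}\ \sum_{\{I_1,\ldots,I_j\}}\pm(-1)^{j-1}(j-1)!\,f(a^{I_1})\cdots f(a^{I_j}),\\
\Kos(d)_n(a_1,\ldots,a_n)&=\sum_{I\sqcup J=\{1,\ldots,n\}}\pm(-1)^{|J|}\,d(a^I)\,a^J.
\end{align*}
\end{definition}

Let $\Lambda$ be an auxiliary $\K$-algebra with a nilpotent ideal $\mathfrak m$, and extend all maps $\Lambda$-multilinearly, with the Koszul sign rule. For $a\in\mathfrak m\otimes A$ of degree zero we have the classical formulas
\begin{equation}\label{eq:series}
\sum_{n\ge1}\frac{\kappa(f)_n(a,\ldots,a)}{n!}=\log f(e^a),\qquad
\sum_{n\ge1}\frac{\Kos(d)_n(a,\ldots,a)}{n!}=e^{-a}d(e^a).
\end{equation}
Indeed, grouping terms by the sizes of the blocks turns the left hand sides into the finite sums $\sum_{j\ge1}\frac{(-1)^{j-1}}{j}\big(f(e^a-1)\big)^j$ and $\sum_{i,j\ge0}\frac{d(a^i)}{i!}\frac{(-a)^j}{j!}$.

\subsection{Semifull contractions}

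In this subsection $A$ and $B$ are algebras with differentials $d_A$ and $d_B$. The differentials kill the units, but need not be derivations. The following notion goes back to Real \cite{Real}; we use it in the form of \cite[Definition 1.25]{Ban}.

\begin{definition}\label{def:semifull}
A contraction $(\sigma,\tau,h)$ of $A$ onto $B$ is a \emph{semifull algebra contraction} if, for $a,a'\in A$ and $b,b'\in B$,
\begin{gather*}
h(ha\cdot ha')=h(ha\cdot\tau b)=h(\tau b\cdot\tau b')=h(1)=0,\\
\sigma(ha\cdot ha')=\sigma(ha\cdot\tau b)=0,\qquad\sigma(\tau b\cdot\tau b')=bb',\qquad\sigma(1)=1.
\end{gather*}
\end{definition}

Taking $w=1$ in \eqref{eq:basic} then gives $\tau(1)=1$.

\begin{lemma}\label{lem:semifull}
A contraction is semifull if and only if $\Ker h$ is a unitary subalgebra of $A$ and $\sigma:\Ker h\to B$ is a morphism of unitary algebras.
\end{lemma}

\begin{proof}
By \eqref{eq:basic} and the relations $h\tau=0$, $h^2=0$, we have $\Ker h=\Img\tau+\Img h$. So the first row of Definition \ref{def:semifull} says that $\Ker h$ is closed under products and contains $1$. Since $\sigma\tau=\id$ and $\sigma h=0$, the second row says that $\sigma$ preserves these products and the unit.
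\end{proof}

\begin{theorem}\label{th:main}
Let $(\sigma,\tau,h)$ be a semifull algebra contraction of $(A,d_A)$ onto $(B,d_B)$. Then $\kappa(\tau)$ and $\Kos(d_B)$ are obtained from $\Kos(d_A)$ by homotopy transfer.
\end{theorem}

\begin{proof}
The terms with $n=1$ are $\tau$ and $d_B$. Fix $n\ge2$ and homogeneous $b_1,\ldots,b_n\in B$. Let $\Lambda$ be the algebra with generators $\epsilon_1,\ldots,\epsilon_n$ of degrees $|\epsilon_i|=-|b_i|$ and relations $\epsilon_i^2=0$. Extend scalars to $\Lambda$, and put
\[
x=\epsilon_1b_1+\cdots+\epsilon_nb_n,\qquad y=\log\tau(e^x),\qquad z=e^{-y}d_A(e^y)=e^{-y}\,\tau(d_Be^x).
\]
Both $y$ and $z$ are polynomials in elements of $\Img\tau\subset\Ker h$. Hence Lemma \ref{lem:semifull} and $\sigma\tau=\id$ give
\[
hy=0,\qquad hz=0,\qquad\sigma y=x,\qquad\sigma z=e^{-x}d_B(e^x).
\]
By \eqref{eq:basic} we have $y=\tau x-hd_Ay$. As $hz=0$ and $\sigma d_Ay=d_Bx$, we obtain
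\begin{equation}\label{eq:fixed}
y=\tau x+h(z-d_Ay),\qquad e^{-x}d_B(e^x)=d_Bx+\sigma(z-d_Ay).
\end{equation}

These are the equations \eqref{eq:transfer}. To see it, write $x_i=\epsilon_ib_i$. By \eqref{eq:series},
\[
y=\sum_{I\ne\emptyset}\kappa(\tau)_{|I|}(x_I),\qquad z-d_Ay=\sum_{j\ge2}\frac1{j!}\Kos(d_A)_j(y,\ldots,y).
\]
Thus the components of $y$, $e^{-x}d_B(e^x)$ and $z-d_Ay$ along $\epsilon_1\cdots\epsilon_n$ are the values at $(x_1,\ldots,x_n)$ of $\kappa(\tau)_n$, $\Kos(d_B)_n$ and $\Theta_n(\Kos(d_A),\kappa(\tau))$ respectively. The terms $\tau x$ and $d_Bx$ have no such component.
\end{proof}

\subsection{Homological perturbation theory}

We recall the standard perturbation lemma \cite{Brown,Gug}; see \cite{Cra} for an exposition.

\begin{lemma}\label{lem:SPL}
Let $(\sigma,\tau,h)$ be a contraction of $(A,d_A)$ onto $(B,d_B)$. Let $D=d_A+\partial$ be another differential on $A$, with $h\partial$ locally nilpotent. Put
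\[
\breve\sigma=\sum_{j\ge0}\sigma(\partial h)^j,\quad\
\breve\tau=\sum_{j\ge0}(h\partial)^j\tau,\quad\
\breve h=\sum_{j\ge0}(h\partial)^jh,\quad\
D'=d_B+\sigma\partial\breve\tau.
\]
Then $D'$ is a differential, and $(\breve\sigma,\breve\tau,\breve h)$ is a contraction of $(A,D)$ onto $(B,D')$.
\end{lemma}

In the presence of $t$, it suffices to check local nilpotence modulo $t$. Indeed, a power of $h\partial$ then sends any given element to a multiple of $t$, and repeating this gives local nilpotence modulo $t^m$.

The next lemma is needed only in Section \ref{sec:IBL}.

\begin{lemma}\label{lem:unique}
In the setting of Lemma \ref{lem:SPL}, the triple $(\phi,\psi,Q)=(\breve\tau,\breve\sigma,D')$ is the only triple of linear maps $\phi:B\to A$, $\psi:A\to B$, $Q:B\to B$ satisfying
\begin{equation}\label{eq:six}
\begin{aligned}
\sigma\phi&=\id,&\qquad h\phi&=0,&\qquad D\phi&=\phi Q,\\
\psi\tau&=\id,& \psi h&=0,& \psi D&=Q\psi.
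\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
This triple is a solution by Lemma \ref{lem:SPL} and the relations $\sigma h=0$, $h\tau=0$, $h^2=0$. Any solution satisfies $hD\phi=0$ and $\psi Dh=0$. Composing $\id=\tau\sigma-hd_A-d_Ah$ with $\phi$ and with $\psi$, we get
\[
\phi=\tau-hd_A\phi=\tau+h\partial\phi,\qquad\psi=\sigma-\psi d_Ah=\sigma+\psi\partial h.
\]
Iterating gives $\phi=\breve\tau$ and $\psi=\breve\sigma$. Finally, $Q=\sigma\phi Q=\sigma D\phi$ is determined by $\phi$.
\end{proof}

\section{Derived $BV$ algebras}\label{sec:BV}

\subsection{Derived $BV$ algebras and their morphisms}

Fix an odd integer $k$, and let $|t|=1-k$.

\begin{definition}
A \emph{degree $k$ derived $BV$ algebra} is a $\K$-algebra $A$ with a degree one $\K[[t]]$-linear differential $\Delta=\sum_{i\ge0}t^i\Delta_i$ on $A[[t]]$, such that $\Delta(1)=0$ and $\Kos(\Delta)_n$ is divisible by $t^{n-1}$ for all $n$. A \emph{morphism} $(A,\Delta)\to(B,\Delta')$ is a degree zero $\K[[t]]$-linear chain map $f:A[[t]]\to B[[t]]$, such that $f(1)=1$ and $\kappa(f)_n$ is divisible by $t^{n-1}$ for all $n$.
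\end{definition}

Let $\Pois(\Delta)_n$ and $\Pois(f)_n$ be the coefficients of $t^{n-1}$ in $\Kos(\Delta)_n$ and $\kappa(f)_n$, evaluated on elements of $A$. These families are called the derived Poisson structure associated with $\Delta$ and the derived Poisson morphism associated with $f$. Homotopy transfer for derived Poisson algebras \cite{BCSX} is that of the underlying $L_\infty[1]$ structure on $A[1-k]$. As this shift is even, it is given by \eqref{eq:transfer} with no additional signs.

\subsection{Homotopy transfer for derived $BV$ algebras}

Let $(\sigma,\tau,h)$ be a semifull algebra contraction of a DG algebra $(A,d_A)$ onto a DG algebra $(B,d_B)$. Let $\Delta$ be a degree $k$ derived $BV$ structure on $A$ with $\Delta_0=d_A$. Extend the contraction $\K[[t]]$-linearly. Since $\partial=\Delta-d_A$ is divisible by $t$, Lemma \ref{lem:SPL} yields a differential $\Delta'$ on $B[[t]]$ and a contraction $(\breve\sigma,\breve\tau,\breve h)$ of $(A[[t]],\Delta)$ onto $(B[[t]],\Delta')$.

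\begin{theorem}\label{th:BV}
The pair $(B,\Delta')$ is a degree $k$ derived $BV$ algebra, and $\breve\tau:(B,\Delta')\to(A,\Delta)$ is a morphism. The families $\Pois(\breve\tau)$ and $\Pois(\Delta')$ are obtained from $\Pois(\Delta)$ by homotopy transfer along $(\sigma,\tau,h)$.
\end{theorem}

\begin{proof}
From $\partial(1)=0$ we get $\breve\tau(1)=1$ and $\Delta'(1)=0$. The homotopy $\breve h=(\id-h\partial)^{-1}h$ has the same kernel as $h$, and $\breve\sigma=\sigma$ on this kernel. So the perturbed contraction is semifull by Lemma \ref{lem:semifull}, and Theorem \ref{th:main} gives
\[
\kappa(\breve\tau)_n=\breve h\,\Theta_n\big(\Kos(\Delta),\kappa(\breve\tau)\big),\qquad
\Kos(\Delta')_n=\breve\sigma\,\Theta_n\big(\Kos(\Delta),\kappa(\breve\tau)\big)\qquad(n\ge2).
\]
Suppose that $t^{i-1}$ divides $\kappa(\breve\tau)_i$ for all $i<n$. The term of $\Theta_n$ indexed by $\{I_1,\ldots,I_j\}$ is then divisible by
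\[
t^{j-1}\,t^{|I_1|-1}\cdots t^{|I_j|-1}=t^{n-1}.
\]
By induction, $t^{n-1}$ divides $\kappa(\breve\tau)_n$ and $\Kos(\Delta')_n$ for all $n$.

The same count shows that the coefficient of $t^{n-1}$ in $\Theta_n(\Kos(\Delta),\kappa(\breve\tau))$ is $\Theta_n(\Pois(\Delta),\Pois(\breve\tau))$. Modulo $t$, the maps $\breve\sigma,\breve\tau,\breve h,\Delta'$ reduce to $\sigma,\tau,h,d_B$. Taking coefficients of $t^{n-1}$ therefore proves the last claim.
\end{proof}

\section{Homotopy transfer for $IBL_\infty$ algebras}\label{sec:IBL}

In this section $|t|=2$. We write $S(X)=\bigoplus_{n\ge0}X^{\odot n}$ and $\widehat S(X)=\prod_{n\ge0}X^{\odot n}$. On either algebra, $S(\phi)$ is the algebra morphism induced by a degree zero linear map $\phi$, and $\widetilde\delta$ is the derivation induced by an endomorphism $\delta$ of $X$. For the unshuffle coproduct on $S(X)$, the map $S(\phi)$ is also a coalgebra morphism, and $\widetilde\delta$ is also a coderivation.

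\subsection{Cocumulants and $IBL_\infty[1]$ algebras}

Let $C$ be a graded cocommutative coalgebra, with iterated coproducts $\Delta_C^{n-1}:C\to C^{\otimes n}$ and counit $\varepsilon$. We say that $C^{\odot n}\subset\widehat S(C)$ has \emph{length} $n$, and we write $\pi:C^{\otimes n}\to C^{\odot n}$ for the projection. Let $E$ be the continuous algebra endomorphism of $\widehat S(C)$ with
\[
E(c)=\sum_{n\ge1}\frac1{n!}\,\pi\Delta_C^{n-1}(c)\qquad(c\in C).
\]
It is invertible, because $E-\id$ raises length.

\begin{definition}
For a degree zero linear map $\phi:C\to C'$ between such coalgebras and a homogeneous linear map $\delta:C\to C$, put
\[
\kco(\phi)=E\,S(\phi)\,E^{-1},\qquad\Kco(\delta)=E\,\widetilde\delta\,E^{-1}.
\]
The components $\kco(\phi)_n:C\to(C')^{\odot n}$ of this algebra morphism are the \emph{cocumulants} of $\phi$. The components $\Kco(\delta)_n:C\to C^{\odot n}$ of this derivation are the \emph{Koszul cobrackets} of $\delta$.
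\end{definition}

For instance,
\begin{equation}\label{eq:two}
\begin{aligned}
\kco(\phi)_2&=\tfrac12\pi\big(\Delta_{C'}\phi-(\phi\otimes\phi)\Delta_C\big),\\
\Kco(\delta)_2&=\tfrac12\pi\big(\Delta_C\delta-(\delta\otimes\id+\id\otimes\delta)\Delta_C\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:functor}
\textup{(a)} The assignment $\kco$ preserves identities and compositions. If $\delta'\phi=\phi\delta$, then $\Kco(\delta')\kco(\phi)=\kco(\phi)\Kco(\delta)$. If $\delta$ is a differential, so is $\Kco(\delta)$.

\textup{(b)} If $\phi$ is a coalgebra morphism, then $\kco(\phi)=S(\phi)$. If $\delta$ is a coderivation, then $\Kco(\delta)=\widetilde\delta$.
\end{lemma}

\begin{proof}
The statements in (a) hold for $\phi\mapsto S(\phi)$ and $\delta\mapsto\widetilde\delta$, and are preserved by conjugation. In (b), compatibility with the iterated coproducts gives $S(\phi)E=ES(\phi)$ and $\widetilde\delta E=E\widetilde\delta$ on the generators $C$, hence everywhere.
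\end{proof}

We follow the conventions of \cite[Definitions 2.16 and 3.1]{Ban}.

\begin{definition}
An \emph{$IBL_\infty[1]$ structure} on a graded $\K$-vector space $U$ is a degree one $\K[[t]]$-linear differential $\delta=\sum_{i\ge0}t^i\delta_i$ on the coalgebra $S(U)[[t]]$, such that $\delta(1)=0$, $\varepsilon\delta=0$, and $\Kco(\delta)_n$ is divisible by $t^{n-1}$ for all $n$. An \emph{$IBL_\infty[1]$ morphism} is a degree zero $\K[[t]]$-linear chain map $\phi:S(U)[[t]]\to S(V)[[t]]$, such that $\phi(1)=1$, $\varepsilon\phi=\varepsilon$, and $\kco(\phi)_n$ is divisible by $t^{n-1}$ for all $n$. The \emph{linear part} of $\delta$ or $\phi$ is its restriction to $U$, taken modulo $t$.
\end{definition}

Since $\pi$ is injective on symmetric tensors, \eqref{eq:two} shows that $\delta_0$ is a coderivation of $S(U)$. Its constant Taylor coefficient vanishes. Hence the linear part of $\delta$ is a differential $d_U$ on $U$, and $\delta_0-\widetilde{d_U}$ strictly lowers the number of factors from $U$.

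\subsection{The symmetrized tensor trick}

Let $(g,f,h)$ be a contraction of $(U,d_U)$ onto $(V,d_V)$. The symmetrized tensor trick associates with it the triple $(S(g),S(f),\widehat h)$, where $\widehat h(u_1\odot\cdots\odot u_n)$ is
\[
\frac1{n!}\sum_{\rho\in S_n}\sum_{j=1}^n\pm\, fg(u_{\rho(1)})\odot\cdots\odot fg(u_{\rho(j-1)})\odot h(u_{\rho(j)})\odot u_{\rho(j+1)}\odot\cdots\odot u_{\rho(n)}.
\]
We describe this construction in a form which can be iterated.

\begin{definition}
A \emph{weighted contraction} $(\sigma,\tau,\eta)$ of a complex $(X,d)$ onto a complex $Y$ consists of
\begin{itemize}
\item a decomposition $X=\bigoplus_{r\ge0}X_{(r)}$ into subcomplexes, indexed by \emph{weight};
\item chain maps $\sigma:X\to Y$ and $\tau:Y\to X$, such that $\sigma\tau=\id$ and $\tau\sigma$ is the projection onto $X_{(0)}$;
\item a weight-preserving map $\eta$ of degree $-1$, such that $\eta^2=0$, $\eta\tau=0$, and $d\eta+\eta d=-r\cdot\id$ on $X_{(r)}$.
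\end{itemize}
The \emph{normalization} $\eta^\natural$ is $\eta/r$ on $X_{(r)}$ for $r>0$, and zero on $X_{(0)}$.
\end{definition}

Directly from the definition, $(\sigma,\tau,\eta^\natural)$ is a contraction, and
\begin{equation}\label{eq:kerim}
\Ker\eta^\natural=\Ker\eta,\qquad\Img\eta^\natural=\Img\eta.
\end{equation}
Every contraction $(g,f,h)$ is weighted, with $U_{(0)}=\Img f$ and $U_{(1)}=\Ker g$.

\begin{lemma}\label{lem:trick}
If $(\sigma,\tau,\eta)$ is a weighted contraction of $(X,d_X)$ onto $(Y,d_Y)$, then $(S(\sigma),S(\tau),\widetilde\eta)$ is a weighted contraction of $(S(X),\widetilde{d_X})$ onto $(S(Y),\widetilde{d_Y})$, where weights add under products. Starting from a contraction $(g,f,h)$, the normalization of $\widetilde h$ is $\widehat h$.
\end{lemma}

\begin{proof}
The maps $\widetilde\eta^{\,2}$ and $\widetilde{d_X}\widetilde\eta+\widetilde\eta\widetilde{d_X}$ are derivations, and so is multiplication by the weight. The identities involving them can therefore be checked on $X$, where they hold. The other conditions follow from $S(X)_{(0)}=S(X_{(0)})$.

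For the second claim, take $u_1,\ldots,u_n$ of weights $0$ or $1$, with exactly $r$ of weight $1$. A summand of $\widehat h(u_1\odot\cdots\odot u_n)$ vanishes unless $u_{\rho(j)}$ is the first element of weight $1$ in the permuted list. In that case it equals the summand of $\widetilde h(u_1\odot\cdots\odot u_n)$ in which $h$ acts on $u_{\rho(j)}$. So $\widehat h$ vanishes in weight $0$. For $r>0$, each of the $r$ elements comes first for $n!/r$ permutations, so $\widehat h=\widetilde h/r$.
\end{proof}

\subsection{Homotopy transfer for $IBL_\infty[1]$ algebras}

Let $\delta$ be an $IBL_\infty[1]$ structure on $U$ with linear part $d_U$, and let $(g,f,h)$ be a contraction of $(U,d_U)$ onto $(V,d_V)$. Put $C=S(U)[[t]]$, $C'=S(V)[[t]]$ and
\[
\sigma=S(g),\qquad\tau=S(f),\qquad\eta=\widetilde h,\qquad d=\widetilde{d_U},\qquad\partial=\delta-d.
\]
Modulo $t$, the map $\widehat h\partial$ lowers the number of factors from $U$. So Lemma \ref{lem:SPL} applies to $(\sigma,\tau,\widehat h)$ and $\partial$. It yields a differential $\delta'$ on $C'$ and a contraction $(G,F,H)$ of $(C,\delta)$ onto $(C',\delta')$.

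\begin{theorem}\label{th:IBL}
The differential $\delta'$ is an $IBL_\infty[1]$ structure on $V$, and both $F:C'\to C$ and $G:C\to C'$ are $IBL_\infty[1]$ morphisms. The linear parts of $\delta'$, $F$, $G$ are $d_V$, $f$, $g$.
\end{theorem}

\begin{proof}
The maps $\partial$ and $\widehat h$ kill $1$ and take values in $\Ker\varepsilon$. Moreover $\widehat h(U)\subset U$, and $\partial$ kills $U$ modulo $t$. The conditions on units, counits and linear parts thus follow from the formulas in Lemma \ref{lem:SPL}. It remains to show that $t^{n-1}$ divides $\kco(F)_n$, $\kco(G)_n$ and $\Kco(\delta')_n$.

Fix $m\ge n$. We work modulo $t^m$, and in $\widehat S(C)$ and $\widehat S(C')$ we work modulo terms of length greater than $m$. This is allowed because none of our maps lowers length, and it identifies $\widehat S$ with $S$. A second application of Lemma \ref{lem:trick} gives the weighted contraction
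\[
(\bsig,\btau,\bet)=(S(\sigma),S(\tau),\widetilde\eta)
\]
of $(\widehat S(C),\widetilde d\,)$ onto $\widehat S(C')$. Put $\bh=\bet^\natural$, $\bD=\Kco(\delta)$ and $\bpar=\bD-\widetilde d$. By Lemma \ref{lem:functor}, $\bD$ is a differential and $\bpar\equiv\widetilde\partial$ modulo $t$. Hence, modulo $t$, the map $\bh\bpar$ lowers the total number of factors from $U$. So Lemmas \ref{lem:SPL} and \ref{lem:unique} apply to the contraction $(\bsig,\btau,\bh)$ and the differential $\bD$.

By \eqref{eq:six} and \eqref{eq:kerim}, the maps $F$, $G$, $\delta'$ satisfy
\[
\begin{aligned}
\sigma F&=\id,&\qquad\eta F&=0,&\qquad\delta F&=F\delta',\\
G\tau&=\id,& G\eta&=0,& G\delta&=\delta'G.
\end{aligned}
\]
Here $\sigma$ and $\tau$ are coalgebra morphisms and $\eta$ is a coderivation. Read the middle equations as $\eta F=F\circ0$ and $G\eta=0\circ G$. Then Lemma \ref{lem:functor} gives
\[
\begin{aligned}
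\bsig\,\kco(F)&=\id,&\qquad\bet\,\kco(F)&=0,&\qquad\bD\,\kco(F)&=\kco(F)\,\Kco(\delta'),\\
\kco(G)\,\btau&=\id,&\kco(G)\,\bet&=0,&\kco(G)\,\bD&=\Kco(\delta')\,\kco(G).
\end{aligned}
\]
By \eqref{eq:kerim} we may replace $\bet$ with $\bh$. Lemma \ref{lem:unique} now shows that
\begin{equation}\label{eq:formulas}
\kco(F)=\sum_{j\ge0}(\bh\bpar)^j\btau,\quad\ 
\kco(G)=\sum_{j\ge0}\bsig(\bpar\bh)^j,\quad\ 
\Kco(\delta')=\bsig\bD\,\kco(F).
\end{equation}

Call a map \emph{admissible} if it does not lower length and, for every $i$, its component raising length by $i$ is divisible by $t^i$. Sums and compositions of admissible maps are admissible. The maps $\bsig$, $\btau$, $\bh$ and $\widetilde d$ are admissible because they preserve length. The derivation $\bD$ is admissible by the hypothesis on $\delta$ and the Leibniz rule. So the three maps in \eqref{eq:formulas} are admissible, and their components from length $1$ to length $n$ are divisible by $t^{n-1}$.
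\end{proof}

\begin{remark}
In \cite[\S3.2]{Ban} the perturbation is carried out in two steps, first by $\delta_0-d$ and then by $\delta-\delta_0$. This produces the same $F$, $G$ and $\delta'$. Indeed, every term of the intermediate homotopy begins and ends with $\widehat h$. The resulting chain maps thus have the forms $\tau+\widehat h\circ(\cdots)$ and $\sigma+(\cdots)\circ\widehat h$. They satisfy \eqref{eq:six}, and Lemma \ref{lem:unique} applies.
\end{remark}

\begin{remark}
An $L_\infty[1]$ structure is an $IBL_\infty[1]$ structure which does not depend on $t$. In this case $F$, $G$ and $\delta'$ do not depend on $t$ either. By \eqref{eq:two}, Theorem \ref{th:IBL} then says that $\delta'$ is a coderivation and that $F$ and $G$ are coalgebra morphisms. This recovers the transfer theorem for $L_\infty[1]$ algebras with both morphisms, due in this form to Berglund \cite{Ber} and reproved in \cite[Theorem 1.45]{Ban}.
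\end{remark}

\end{document}
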